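\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\!\setminus\!}

\title[A short proof of a small-cocircuit theorem]{A short proof of the small-cocircuit theorem for minimally vertically $4$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oxley and Walsh proved that, apart from one matroid on nine elements, a minimally vertically $4$-connected matroid on six or more elements has either a $4$-cocircuit or a $5$-cocircuit containing a triangle.
Their proof treats matroids with a triangle, and relies on a theorem of Reid, Wu, and Zhou for the rest.
We give a short, self-contained proof in which one uncrossing lemma handles both cases.
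In particular, the theorem of Reid, Wu, and Zhou is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

If a $k$-connected graph ceases to be $k$-connected whenever an edge is deleted, then, by a theorem of Halin~\cite{Halin}, some vertex has degree $k$.
The corresponding question for matroids asks for a $k$-element cocircuit.
Call a matroid \emph{minimally $k$-connected} if it is $k$-connected but none of its single-element deletions is, and define \emph{minimally vertically $k$-connected} in the same way.
Murty~\cite{Murty} and Wong~\cite{Wong} settled the question for $k \le 3$.
For $k = 4$, Reid, Wu, and Zhou~\cite{RWZ} found a single exception, the ternary matroid $N_9$ of Figure~\ref{matrix}.

\begin{theorem}[Reid, Wu, Zhou] \label{RWZ}
Up to isomorphism, $N_9$ is the only minimally $4$-connected matroid on six or more elements that has no $4$-cocircuit.
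\end{theorem}

\begin{figure}[ht]
\[
\begin{bmatrix}
1 & 0 & 0 & 0 & 0 & 1 & 1 & -1 & 1 \\
0 & 1 & 0 & 0 & 1 & 0 & 1 & 1  & -1 \\
0 & 0 & 1 & 0 & 1 & 1 & 0 & 1  & 1 \\
0 & 0 & 0 & 1 & -1& 1 & 1 & 0  & -1
\end{bmatrix}
\qquad\qquad
\begin{array}{|c|c|c|}
\hline 1 & 2 & 6 \\ \hline 4 & 7 & 3 \\ \hline 9 & 5 & 8 \\ \hline
\end{array}
\]
\caption{The matroid $N_9$ over $\GF(3)$, with elements $1, \dots, 9$ from left to right, and a grid on these elements.}
\label{matrix}
\end{figure}

Vertical $4$-connectivity is closer to the connectivity of graphs, since it permits triangles.
Oxley and Walsh~\cite{OW} extended Theorem~\ref{RWZ} to this setting, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Oxley, Walsh] \label{minimal}
If $M$ is minimally vertically $4$-connected, $|E(M)| \ge 6$, and $M \ncong N_9$, then some cocircuit of $M$ either has four elements, or has five elements and contains a triangle.
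\end{theorem}

The proof in~\cite{OW} uses Theorem~\ref{RWZ} to find a triangle in a counterexample.
It then applies an analogue of Tutte's Triangle Lemma~\cite{Tutte} to bound the rank by six and the size by eleven, and finishes with separate arguments for rank three and for nine, ten, and eleven elements.

We show instead that a triangle forces the rank to be four, where one count gives a contradiction.
Thus, for a reader who assumes Theorem~\ref{RWZ}, as is done in~\cite{OW}, the proof ends with Lemma~\ref{triangle}.
But our uncrossing lemma does not require a triangle, and two more applications of it reduce the triangle-free case to nine elements.
A linear dependence among nine sign vectors then identifies $N_9$.
So we do not need Theorem~\ref{RWZ}, or any other structural theorem.

Several ideas come from earlier work.
Lemma~\ref{uncross} is modeled on \cite[Lemma~3.1]{OW}.
Oxley and Walsh also apply the pigeonhole principle to the three pairs in a triangle, and they count planes through a triangle in their ten- and eleven-element cases.
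Choosing a smallest side of a separation is a standard device for minimally connected graphs (see~\cite{Mader}), and uncrossing separations of single-element deletions is standard for $4$-connected matroids (see~\cite{GW}).
The eighteen circuits that appear at the end form a $2$-$(9,4,3)$-design, which is how $N_9$ arises in~\cite{RWZ}.
Our use of sign vectors is in the spirit of the symmetrization of conference matrices by Delsarte, Goethals, and Seidel~\cite{DGS}.

Section~\ref{preliminaries} collects some elementary facts, Section~\ref{proofs} contains the proofs of both theorems, and Section~\ref{open} records two remaining questions.

\section{Preliminaries} \label{preliminaries}

Undefined terminology is as in~\cite{Oxley}.
Throughout, $M$ has ground set $E$ and rank function $r$, and $\lambda(Z) = r(Z) + r(E - Z) - r(M)$.
Recall that $(Z, E - Z)$ is a \emph{$j$-separation} if $\lambda(Z) < j$ and both parts have size at least $j$, and that it is \emph{vertical} if both parts have rank at least $j$.
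A matroid is (\emph{vertically}) \emph{$4$-connected} when it has no (vertical) $j$-separation with $j \le 3$.

Since $r(Z) - \lambda(Z) = r(M) - r(E - Z)$, the matroid $M$ is vertically $4$-connected exactly when $E$ has no partition into two non-spanning sets whose ranks sum to at most $r(M) + 2$.
In that case,
\begin{equation} \label{conn}
\lambda(Z) \ge \min\{r(Z), 3\} \quad \text{for every non-spanning set $Z$.}
\end{equation}

A \emph{split at} an element $x$ is a partition $(X, X')$ of $E - x$ into two non-spanning sets of $M$ with $r(X) + r(X') \le r(M) + 2$.
A \emph{side at $x$} is a part of some split at $x$.
For $Z \subseteq E - x$, write
\[
\lambda_x(Z) = r(Z) + r(E - x - Z) - r(M).
\]

We call $M$ \emph{exceptional} if it is minimally vertically $4$-connected, has at least six elements, and has neither a $4$-cocircuit nor a $5$-cocircuit containing a triangle.
Our task is to show that such a matroid is isomorphic to $N_9$.
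We often use the fact that a set contains a cocircuit if and only if its complement is non-spanning.

\begin{lemma} \label{basic}
Let $M$ be exceptional, and let $x \in E$.
\begin{enumerate}[(i)]
\item There is a split at $x$. No side at $x$ spans $x$, so every circuit containing $x$ meets every side at $x$.

\item $M$ is simple, and each line has at most three elements.

\item Each cocircuit has at least five elements. No cocircuit lies in the union of a set of rank at most two and a set of size at most two.

\item If $X$ is a side at $x$, then $r(X - y) \ge 3$ for all $y \in E$. Hence $|X| \ge 4$, $r(M) \ge 4$, and $|E| \ge 9$.

\item If $Z \subseteq E - x$ is non-spanning, then $\lambda_x(Z) \ge \min\{r(Z), 2\}$. If also $Z$ is not a side at $x$, then $\lambda_x(Z) \ge \min\{r(Z), 3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A split at $x$ exists because $M \del x$ is not vertically $4$-connected.
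If a side spanned $x$, then adding $x$ to it would contradict the vertical $4$-connectivity of $M$.
This proves (i), and shows that $M$ is simple.
If $x$ were on a line with three other elements, then two of them would be on the same side and would span $x$.
So (ii) holds.

Suppose that $C^*$ is a cocircuit with $|C^*| \le 3$.
As $\lambda(C^*) = r(C^*) - 1$, it is spanning by \eqref{conn}.
Then (ii) gives $r(M) = 3$, so $E - C^*$ is a line and $|E| = 6$.
The lines through $x$ partition the other five elements into sets of size at most two.
Hence some line has just two elements, and its complement is a $4$-cocircuit, a contradiction.
This proves the first part of (iii).
By (ii), a union as in the second part has at most five elements, and contains a triangle if it has five, so (iii) holds.
Since $X \cup x$ contains a cocircuit, (iv) follows.

In (v), if $E - x - Z$ is spanning, then $\lambda_x(Z) = r(Z)$.
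Otherwise, either $\lambda_x(Z) \ge 3$ or $Z$ is a side at $x$.
In the latter case, (iv) and \eqref{conn} give $\lambda_x(Z) \ge \lambda(Z) - 1 \ge 2$.
\end{proof}

\section{The proofs of the main results} \label{proofs}

Until Theorem~\ref{minimal} is proved, $M$ is exceptional.
Whenever we compare splits at distinct elements $x$ and $y$, we write them as $(X, X')$ and $(Y, Y')$, respectively, with $y \in X$ and $x \in Y$, and we put
\[
I = X \cap Y, \quad P = X \cap Y', \quad Q = X' \cap Y, \quad O = X' \cap Y'.
\]
These four sets are non-spanning, they partition $E - \{x,y\}$, and
\[
X = I \cup P \cup y, \quad Y = I \cup Q \cup x, \quad X' = O \cup Q, \quad Y' = O \cup P.
\]
Interchanging $x$ and $y$ interchanges $P$ and $Q$, and fixes $I$ and $O$.

\begin{lemma} \label{uncross}
If neither $I$ nor $P$ is a side at $y$, then $r(P) = 2$, and either $|I| \le 1$ or $r(O) \le 2$.
\end{lemma}
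\begin{proof}
The ranks of $X$, $X'$, $Y$, and $Y'$ sum to at most $2r(M) + 4$.
Applying submodularity of $r$ to the pairs $X, Y$ and $X', Y'$, and then to the pairs $X, Y'$ and $X', Y$, we get
\begin{align}
\lambda(O) + r(I) + r(E - I - \{x,y\}) - r(M) &\le 4, \label{first} \\
\lambda_y(P) + \lambda_x(Q) &\le 4. \label{second}
\end{align}

Suppose that $r(O) \ge 3$.
By \eqref{conn} and \eqref{first},
\[
r(I) + r(E - I - \{x,y\}) \le r(M) + 1.
\]
Hence $\lambda_y(I) \le 2$, so $r(I) \le 2$ by Lemma~\ref{basic}(v).
Then $E - I - \{x,y\}$ is spanning by Lemma~\ref{basic}(iii), and the last display gives $r(I) \le 1$.
Thus $|I| \le 1$ or $r(O) \le 2$.

Apply Lemma~\ref{basic}(iv) to $X$ and $Y$ in the first case, and to $X'$ and $Y'$ in the second.
Either way, $|P|, |Q| \ge 2$.
By Lemma~\ref{basic}(v), $\lambda_x(Q) \ge 2$, so $\lambda_y(P) \le 2$ by \eqref{second}.
Using Lemma~\ref{basic}(v) again, we get $r(P) = 2$.
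\end{proof}

\begin{lemma} \label{triangle}
$M$ has no triangles.
\end{lemma}
\begin{proof}
Assume that $T$ is a triangle, and fix a split at each of its elements.

\begin{claim} \label{rank four}
$r(M) = 4$, and so every side has rank three.
\end{claim}

Write $T = \{x,y,z\}$ in any order, and compare the splits at $x$ and $y$.
By Lemma~\ref{basic}(i), $z \in O$.
So $I$, $P$, and $Q$ avoid $T$, and none of them is a side at $x$ or at $y$.
By Lemmas~\ref{uncross} and~\ref{basic}(ii), $r(P) = r(Q) = 2$, and either $|I| \le 1$ or $|O - z| \le 2$.
Lemma~\ref{basic}(iii) now shows that
\begin{enumerate}[(a)]
\item neither $X - T$ nor $Y - T$ contains a cocircuit, or
\item neither $X' - T$ nor $Y' - T$ contains a cocircuit.
\end{enumerate}
Two of the three pairs in $T$ satisfy the same alternative, say $\{x,y\}$ and $\{x,z\}$.
As $y$ and $z$ are on opposite sides of the split at $x$, these two pairs together show that neither $X - T$ nor $X' - T$ contains a cocircuit.
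Hence $X' \cup T$ and $X \cup T$ are spanning.
Both $X$ and $X'$ meet the rank-$2$ set $T$, so each has rank at least $r(M) - 1$.
Therefore $2r(M) - 2 \le r(M) + 2$, and \ref{rank four} follows from Lemma~\ref{basic}(iv).

For each $e \in E - T$, choose a side at $e$ that contains at least two elements of $T$, and let $H_e$ be its closure.
Then $H_e$ is a plane that contains $T$ and avoids $e$.
With $D_e = E - e - H_e$, the partition $(H_e, D_e)$ is a split at $e$, so $|H_e - T| \ge 2$ by Lemma~\ref{basic}(iv).
Distinct planes containing $T$ meet only in $T$, so there are at most $|E - T|/2$ different planes $H_e$.
Thus $H_e = H_f$ for some distinct $e$ and $f$, and then $f \in D_e$.
By Lemma~\ref{basic}(iv), $r(D_e - f) = 3 = r(D_e)$, so $D_e - f$ spans $f$.
But $D_e - f \subseteq D_f$, contradicting Lemma~\ref{basic}(i).
\end{proof}

From now on, every set of rank at most two is independent.
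We call a side with four elements a \emph{quad}.

\begin{lemma} \label{quad}
$M$ has a quad.
If $X$ is a quad at $x$, then $X$ is a circuit and $X \cup x$ is a cocircuit.
Moreover, for every $y \in X$, each side at $y$ contains exactly two elements of $X \cup x$.
\end{lemma}
\begin{proof}
Among all sides at all elements, let $X$ be any smallest one, say at $x$.
Take any $y \in X$ and any split at $y$.
As $I$ and $P$ are smaller than $X$, Lemma~\ref{uncross} gives $|P| = 2$, and $|X| \le 4$ or $|Y'| \le 4$.
Thus $|X| = 4$, so the smallest sides are precisely the quads.
Since $Y' \cap (X \cup x) = P$, the last assertion holds.
The set $X \cup x$ contains a cocircuit, so it is one by Lemma~\ref{basic}(iii).
Hence $r(X') = r(M) - 1$ and $r(X) \le 3$, so $X$ is a circuit.
\end{proof}

\begin{lemma} \label{nine}
$r(M) = 4$ and $|E| = 9$.
\end{lemma}
\begin{proof}
Let $A$ be a quad at $e$, let $K = A \cup e$, and fix a split at each element of $A$.
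By Lemma~\ref{quad}, the split at $x \in A$ divides $K - x$ into two pairs.
For $y \in A - x$, let $m(x,y)$ be the element that it pairs with $y$.

\begin{claim} \label{asymmetric}
There are distinct $x, y \in A$ with $m(x,y) \ne m(y,x)$.
\end{claim}

Write $A = \{a,b,c,d\}$, where the pairs at $a$ are $\{b,e\}$ and $\{c,d\}$.
If $m$ is symmetric, then the pairs at $b$ are $\{a,e\}$ and $\{c,d\}$.
But then $m(c,a) = d = m(c,b)$, which is impossible.
This proves \ref{asymmetric}.

Compare the splits at these elements $x$ and $y$.
Then $I$ avoids $K$, while each of $P$, $Q$, and $O$ contains exactly one element of $K$.
By Lemma~\ref{quad}, none of these sets is a side at $x$ or at $y$.
So, by Lemmas~\ref{uncross} and~\ref{basic}(iv), $|P| = |Q| = 2$, and either $|I| = 1$ or $|O| = 2$.
Let $(B,C)$ be $(X,Y)$ in the first case and $(X',Y')$ otherwise.
Then $B$ is a quad at $x$ and $C$ is a quad at $y$, and there are distinct elements $u$, $v$, and $w$ with
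\[
B - K = \{u,v\} \quad \text{and} \quad C - K = \{u,w\}.
\]

Let $W = K \cup \{u,v,w\}$.
Since $A$, $B$, and $C$ are circuits, $r(K) \le 4$ and $K \cup u$ spans $W$, so $r(W) \le 5$.
Also, $W$ is the union of the cocircuits $K$, $B \cup x$, and $C \cup y$.
Each has an element outside the earlier ones, so deleting them in turn lowers the rank each time.
Thus $r(E - W) \le r(M) - 3$.
As $M$ is vertically $4$-connected, $W$ must be spanning, so $r(M) \le 5$.
Then $r(E - W) \le 2$, so $E - W$ is independent, and
\[
|E| = 8 + r(E - W) \le r(M) + 5 \le 10.
\]

The three $4$-circuits $A$, $B$, and $C$ lie in the $8$-element set $W$, so two of them share at least two elements.
By construction, no two share more.
The union of these two circuits has six elements and rank at most four.
Its complement is too small to contain a cocircuit, so $r(M) \le 4$ and hence $|E| \le 9$.
Lemma~\ref{basic}(iv) gives equality in both.
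\end{proof}

It remains to recognize $N_9$.

\begin{proof}[Proof of Theorem~\ref{minimal}]
Let $M$ be exceptional, and fix a split at each element.
By Lemmas~\ref{nine} and~\ref{basic}(iv), every side is a quad.
So Lemma~\ref{quad} shows that, for all distinct $x$ and $y$,
\begin{equation} \label{corners}
|I| = 1 \quad \text{and} \quad |P| = |Q| = |O| = 2.
\end{equation}

\begin{claim} \label{graph}
There is a simple graph $G$ on $E$ such that the split at each $x$ consists of the neighbors and the non-neighbors of $x$.
\end{claim}

Let $s_x \in \mathbb{R}^E$ be $0$ at $x$, be $1$ on one side of the split at $x$, and be $-1$ on the other.
Then $s_x \cdot s_x = 8$ and, for $y \ne x$,
\[
s_x \cdot s_y = s_x(y)s_y(x)\bigl(|I| + |O| - |P| - |Q|\bigr) = -s_x(y)s_y(x).
\]
Each of these nine vectors has coordinate sum zero, so there is a non-trivial relation $\sum_y c_y s_y = 0$.
After negating some of the vectors, we may assume that every $c_y$ is non-negative.
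Taking the inner product with $s_x$ gives
\[
8c_x = \sum_{y \ne x} s_x(y)s_y(x)\,c_y.
\]
Choosing $x$ with $c_x$ largest, we see that all of the $c_y$ are equal.
The same equation, for arbitrary $x$, then gives $s_x(y) = s_y(x)$ for all $y$.
Joining $x$ and $y$ when this value is $1$, we obtain \ref{graph}.

The graph $G$ is $4$-regular.
By \eqref{corners}, adjacent vertices have one common neighbor and non-adjacent vertices have two.
It is well known that this determines $G$, and we include the argument.
The neighbors of each vertex induce two disjoint edges; for a fixed vertex $x$, call these $a_1a_2$ and $b_1b_2$.
Each pair $a_i, b_j$ has a second common neighbor $d_{ij}$, which is not adjacent to $x$.
The four vertices $d_{ij}$ are distinct, since each shares only two neighbors with $x$.
Considering the neighbors of $a_i$ and of $b_j$, we find the edges $d_{i1}d_{i2}$ and $d_{1j}d_{2j}$.
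Thus $E$ can be arranged in a $3 \times 3$ grid so that two elements are adjacent exactly when they share a row or a column.

The eighteen sides of our splits are circuits, and we show that there are no other $4$-circuits.
Any four cells of the grid include three that induce one or two edges.
Three cells inducing one edge have a common neighbor, and three inducing two edges have a common non-neighbor.
So each $4$-circuit shares three elements with one of the eighteen sides, and spans the same plane.
By Lemma~\ref{basic}(iii), planes have at most four elements, so the circuit equals that side.

If we label the grid as in Figure~\ref{matrix}, then the dependent $4$-element sets of the rank-$4$ matroid $M$ are therefore
\[
\begin{array}{ccccccccc}
2469 & 1567 & 4678 & 1379 & 2789 & 1238 & 2345 & 3569 & 1458 \\
3578 & 3489 & 1259 & 2568 & 1346 & 4579 & 1689 & 1247 & 2367
\end{array}
\]
where the $i$th column is the split at $i$.
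These are exactly the dependent sets of four columns of the matrix in Figure~\ref{matrix}.
Hence $M \cong N_9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RWZ}]
A $4$-connected matroid on six or more elements has no circuit of size $j \le 3$, since such a circuit gives a $j$-separation.
For a matroid with no such circuit, and for its deletions, $4$-connectivity and vertical $4$-connectivity agree.
So, by Theorem~\ref{minimal}, no matroid other than $N_9$ has the stated properties.
Conversely, the list above shows that $N_9$ has no circuit of size less than four, has no plane of size more than four, and has a split at every element.
So it is minimally $4$-connected and has no $4$-cocircuit.
\end{proof}

\section{Open Problems} \label{open}

Our argument uses the absence of $5$-cocircuits containing a triangle from Lemma~\ref{basic}(iii) onwards, so it does not decide whether that outcome of Theorem~\ref{minimal} is needed.
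Oxley and Walsh~\cite{OW} conjecture that the answer to the following question is yes.

\begin{problem}
Are there infinitely many minimally vertically $4$-connected matroids without a $4$-cocircuit?
\end{problem}

For each $k \ge 5$, Reid, Wu, and Zhou~\cite{RWZ} found a minimally $k$-connected matroid on $2k+1$ elements without a $k$-cocircuit, and they conjecture that no other size occurs.
This amounts to extending the size conclusion of Lemma~\ref{nine}.

\begin{problem}
For $k \ge 5$, must a minimally $k$-connected matroid with at least $2(k-1)$ elements and no $k$-cocircuit have exactly $2k+1$ elements?
\end{problem}

\end{document}
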